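\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\un}{\underline{n}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Gradings on graded Cartan type Lie algebras]
{An Elementary Approach to Gradings on\\ Graded Cartan Type Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of McGraw's theorem that, in characteristic $p>2$,
every grading on a simple graded Cartan type Lie algebra by a group without
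$p$-torsion is isomorphic to a standard one. A count of orbits on a finite
$p$-group takes the place of the theory of algebraic groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is an algebraically closed field of characteristic $p>2$.

\begin{definition}
Let $G$ be a group. A \emph{$G$-grading} on a Lie algebra $L$ over $F$ is a
vector space decomposition $L=\bigoplus_{g\in G}L_g$ with
$[L_g,L_h]\subset L_{gh}$. Its \emph{support} $\Supp L$ consists of the $g$
with $L_g\ne0$. Two $G$-gradings are \emph{isomorphic} if some automorphism
of $L$ carries each component of the first onto the component of the same
degree of the second.
\end{definition}

If $L$ is simple, then the elements of the support commute
\cite[Chapter~1]{EK}. As usual, we take $G$ to be generated by the support.
Our algebras are simple and finite-dimensional, so $G$ is a finitely
generated abelian group.

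For $p>3$, Bahturin and Kochetov \cite{BK} used automorphism group schemes to
classify the gradings by arbitrary abelian groups on the restricted Witt and
special algebras; see also \cite[Chapter~7]{EK}. McGraw \cite{M,Mth} treated
all four series, restricted or not, for groups without $p$-torsion. The
purpose of this paper is to give a simpler proof of his result.

\begin{theorem}[McGraw]\label{main}
Let $L$ be one of the simple Lie algebras $W(m;\un)$, $S(m;\un)^{(1)}$,
$H(m;\un)^{(2)}$, $K(m;\un)^{(1)}$ over $F$. For $p=3$, exclude the algebras
isomorphic to $W(1;\underline{1})$ or $H(2;(1,n_2))^{(2)}$. If $G$ has no
elements of order $p$, then every $G$-grading on $L$ is isomorphic to a
standard $G$-grading.
\end{theorem}

Standard gradings are recalled in Definition~\ref{standard}. A $G$-grading
gives an action $\eta:\widehat G\to\Aut L$ of the character group
$\widehat G=\Hom(G,F^\times)$, in which $\eta(\chi)$ multiplies $L_g$ by
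$\chi(g)$. McGraw places $\eta(\widehat G)$ in the normalizer of a maximal
torus by a theorem of Platonov \cite{P}. He then uses the description and the
conjugacy of the maximal tori, analyzes their normalizers, and diagonalizes
type by type. This takes a Gram--Schmidt process along a flag in type $H$,
and the elimination of quadratic terms in type $K$.

Our proof needs no algebraic groups, normalizers or flag-adapted bases. The
only substantial result we quote is the classical description of $\Aut L$
(Theorem~\ref{aut}). It is also the starting point of \cite{BK} and \cite{M},
and we need it only for abstract groups. In Section~3 we discard the
nonlinear terms of an automorphism and keep the diagonal blocks of what
remains. This operation is a homomorphism $\rho$ with unitriangular kernel.
In Section~4 we count orbits to show that a finite abelian group of order
prime to $p$ is conjugate to its image under $\rho$, and we diagonalize that
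image block by block. One sufficiently large finite subgroup of $\widehat G$
then determines the grading.

The ingredients have precedents. The map $\rho$ is a variant of Wilson's
decomposition of $\Aut L$ into a homogeneous part and a unipotent part
\cite{W}; see \cite[Theorem~3.1]{BFS} for the restricted case. The blocks in
types $H$ and $K$ record the relative position of a flag and its orthogonal
flag, as in Skryabin's work \cite[\S4]{Sk}. Lemma~\ref{count} rests on the
usual fixed point argument for coprime actions, familiar from the
Schur--Zassenhaus theorem and Glauberman's lemma \cite[Chapter~3]{I}.
Blockwise diagonalization in types $W$ and $S$, and the passage between
types $K$ and $H$ by means of $d\omega_K=2\omega_H$, already appear in
\cite{M}. We prove what we need of all these.

\section{Cartan type Lie algebras and standard gradings}

Our notation follows \cite{St}. Fix positive integers
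$\un=(n_1,\dots,n_m)$. The divided power algebra $O=O(m;\un)$ has a basis of
\emph{monomials} $x^{(a)}$, $0\le a_i<p^{n_i}$, and
$x^{(a)}x^{(b)}=\binom{a+b}{a}x^{(a+b)}$. Write $\epsilon_i$ for the $i$-th
unit vector, $x_i=x^{(\epsilon_i)}$ and $|a|=\sum a_i$. The Witt algebra
$W(m;\un)$ is spanned by the derivations $x^{(a)}\partial_k$ of $O$, where
$\partial_kx^{(a)}=x^{(a-\epsilon_k)}$.

We have $m\ge3$ in type $S$, $m=2r$ in type $H$, and $m=2r+1$ in type $K$. In
the last two types, put $\sigma(i)=1$ for $i\le r$, $\sigma(i)=-1$ for
$r<i\le2r$, and $i'=i+\sigma(i)r$. Let $J$ be the $2r\times2r$ matrix with
entries $J_{ij}=\sigma(i)\delta_{j,i'}$, so that $J^t=J^{-1}=-J$. Set
$\theta=\sum_{i,j\le2r}J_{ij}\,x_i\,dx_j$ and
\[
\omega_S=dx_1\wedge\dots\wedge dx_m,\qquad
\omega_H=\tfrac12\,d\theta,\qquad
\omega_K=dx_m+\theta .
\]
The subalgebras $S(m;\un)$, $H(m;\un)$ and $K(m;\un)$ of $W(m;\un)$ are
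defined by $D(\omega_S)=0$, $D(\omega_H)=0$ and $D(\omega_K)\in O\omega_K$,
respectively. A superscript $(1)$ or $(2)$ denotes the first or second
derived algebra.

From now on, $L$ is as in Theorem~\ref{main}. It contains the following
elements $D_1,\dots,D_m$, which span its components of negative degree
\cite[Section~4.2]{St}. In types $W$, $S$ and $H$, $D_i=\partial_i$. In type
$K$, $D_i=\partial_i-\sigma(i)x_{i'}\partial_m$ for $i\le2r$, and
$D_m=\partial_m$.

\begin{definition}\label{standard}
In types $W$ and $S$, every $m$-tuple $(g_1,\dots,g_m)$ of elements of an
abelian group $G$ is \emph{admissible}. In type $H$ we require
$g_1g_{1'}=\dots=g_rg_{r'}$, and in type $K$ we require
$g_1g_{1'}=\dots=g_rg_{r'}=g_m$. A $G$-grading on $L$ is \emph{standard} if,
for some admissible tuple, $L_g=L\cap W_g$ for all $g\in G$, where
\[
W_g=\Span\{x^{(a)}\partial_k\mid g_1^{a_1}\cdots g_m^{a_m}g_k^{-1}=g\}.
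\]
\end{definition}

This is the definition in \cite{M}, with the homomorphism $\mathbb Z^m\to G$
used there given by $\epsilon_i\mapsto g_i$.

\section{The automorphism groups and their block diagonal parts}

The group $\Aut_cO$ of \emph{continuous} automorphisms of $O$ consists of the
substitutions $\psi(x^{(a)})=\prod_jy_j^{(a_j)}$ such that the $y_j\in O$ have
no constant term, $\det(\partial_iy_j)$ is invertible, and
$x^{(p^l\epsilon_i)}$ does not occur in $y_j$ when $n_j+l>n_i$
\cite[Section~6.3]{St}. Divided powers are computed, with no bound on the
exponents, subject to the rules
\begin{equation}\label{rules}
(y+z)^{(k)}=\sum_{l=0}^ky^{(l)}z^{(k-l)},\qquad
x_i^{(k)}=x^{(k\epsilon_i)},\qquad
(\beta x^{(b)})^{(k)}\in Fx^{(kb)}\quad(\beta\in F).
\end{equation}
The action of $\Aut_cO$ on differential forms commutes with $d$.

Let $\X=\Aut_cO$ in type $W$. In types $S$, $H$ and $K$, let $\X$ be the
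subgroup defined by $\psi(\omega_S)\in F^\times\omega_S$,
$\psi(\omega_H)\in F^\times\omega_H$ and $\psi(\omega_K)\in O^\times\omega_K$,
respectively. Put $\Phi(\psi)(D)=\psi D\psi^{-1}$ for $D\in W(m;\un)$.

\begin{theorem}[{\cite[Theorem~7.3.2]{St}}]\label{aut}
For $L$ as in Theorem~\ref{main}, the map $\psi\mapsto\Phi(\psi)|_L$ is a
group isomorphism $\X\to\Aut L$. \qed
\end{theorem}

Let $\T$ be the group of those substitutions $\lambda(t):x_i\mapsto t_ix_i$
that lie in $\X$. Applying $\lambda(t)$ to the forms, we see that
$\lambda(t)\in\T$ exactly when $t\in(F^\times)^m$ is admissible. For such $t$,
\begin{equation}\label{diag}
\Phi(\lambda(t))(x^{(a)}\partial_k)
 =t_1^{a_1}\cdots t_m^{a_m}t_k^{-1}\,x^{(a)}\partial_k,
\qquad \Phi(\lambda(t))(D_i)=t_i^{-1}D_i .
\end{equation}

The \emph{linear part} of $\psi\in\X$ is the matrix $A(\psi)=(\alpha_{ij})$,
where $\alpha_{ij}$ is the coefficient of $x_i$ in $\psi(x_j)$. By
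\eqref{rules}, $\psi$ preserves the span of the monomials with $|a|\ge2$.
Hence $\psi\mapsto A(\psi)$ is a homomorphism $\X\to\GL(m)$.

\begin{lemma}\label{linear}
In types $H$ and $K$, let $A=A(\psi)$ with $\psi\in\X$, and let $B$ be the
upper left $2r\times2r$ corner of $A$. There is $c\in F^\times$ such that
\begin{equation}\label{sim}
BJB^t=cJ\quad\text{and, in type $K$, the last column of $A$ is }
(0,\dots,0,c)^t.
\end{equation}
\end{lemma}

\begin{proof}
In type $H$, evaluate the coefficients of $\psi(\omega_H)=c\,\omega_H$ at
$x=0$. In type $K$, write $\psi(\omega_K)=f\omega_K$ and put $c=f(0)$.
Evaluation at $0$ gives $\sum_i\alpha_{im}dx_i=c\,dx_m$. Applying $d$ first
gives $\psi(d\theta)=df\wedge\omega_K+f\,d\theta$. Evaluating this at $0$ and
dropping the terms that contain $dx_m$, we get $BJB^t=cJ$.
\end{proof}

The equation $BJB^t=cJ$ can also be written as $B^{-1}=c^{-1}JB^tJ^{-1}$, or
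as $B^tJB=cJ$.

\begin{definition}
We give each index $i$ a \emph{label} and an integer \emph{weight} $w_i$. In
types $W$ and $S$, both are $n_i$. In types $H$ and $K$, an index $i\le2r$
has label $(n_i,n_{i'})$ and weight $n_i-n_{i'}$. In type $K$, the index $m$
has a label of its own and a weight larger than all the others. A
\emph{block} is the span of all $x_i$ with a given label. We denote by $\R$
the group of elements of $\X$ that preserve every block.
\end{definition}

Every invertible block diagonal matrix, subject to \eqref{sim} in types $H$
and $K$, is the linear part of a unique element of $\R$. Indeed, the
corresponding linear substitution is continuous because $n_i$ is constant on
each block. It multiplies $\omega_S$ by its determinant. In types $H$ and $K$
it multiplies $\theta$, and hence $\omega_H$ or $\omega_K$, by $c$.

\begin{proposition}\label{retract}
There is a homomorphism $\rho:\X\to\R$ that is the identity on $\R$ and whose
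kernel is unitriangular with respect to a suitable ordering of the monomial
basis of $O$.
\end{proposition}

\begin{proof}
Let $\psi\in\X$ and $A=A(\psi)$. We claim that
\begin{equation}\label{tri}
\text{if $\alpha_{ij}\ne0$, then $w_i>w_j$ or $i$ and $j$ have the same label.}
\end{equation}
Continuity of $\psi$ gives $n_i\ge n_j$, which settles types $W$ and $S$. In
type $K$, the cases with $i=m$ or $j=m$ follow from \eqref{sim} and the choice
of $w_m$. Now let $i,j\le2r$ in type $H$ or $K$. By \eqref{sim}, the corner of
$A(\psi^{-1})$ is $B^{-1}=c^{-1}JB^tJ^{-1}$, and its $(j',i')$ entry is
$\pm c^{-1}\alpha_{ij}\ne0$. Continuity of $\psi^{-1}$ gives
$n_{j'}\ge n_{i'}$. Together with $n_i\ge n_j$, this proves \eqref{tri}.

Thus all the matrices $A(\psi)$ are block triangular when the blocks are
ordered by weight. Passing from $A$ to its block diagonal part $A_0$ is
therefore multiplicative.

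In types $H$ and $K$, the matrix $A_0$, with corner $B_0$, still satisfies
\eqref{sim}. To see this, consider
$(BJB^t)_{ik}=\sum_j\sigma(j)\alpha_{ij}\alpha_{kj'}$. By \eqref{tri}, a
nonzero term has $w_i+w_k\ge w_j+w_{j'}=0$, with equality exactly when both
entries lie in diagonal blocks. So $B_0JB_0^t$ agrees with $cJ$ where
$w_i+w_k=0$, and both matrices vanish elsewhere.

Define $\rho(\psi)$ to be the element of $\R$ with linear part $A_0$. Then
$\rho$ is a homomorphism and is the identity on $\R$.

Finally, give $x^{(a)}$ the bidegree $(|a|,\sum a_iw_i)$, which is additive in
$a$, and order the bidegrees lexicographically. If $\rho(\psi)=\Id$, then by
\eqref{tri} each $\psi(x_j)-x_j$ is a combination of monomials of larger
bidegree than $x_j$. By \eqref{rules}, $\psi(x^{(a)})-x^{(a)}$ is then a
combination of monomials of larger bidegree than $x^{(a)}$.
\end{proof}

\section{Gradings by groups with no $p$-torsion}

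\subsection{Diagonalization of finite abelian subgroups}

In this subsection, $\Q$ is a finite abelian subgroup of $\X$ of order prime
to $p$.

\begin{lemma}\label{count}
There is $u\in\X$ such that $uqu^{-1}=\rho(q)$ for all $q\in\Q$.
\end{lemma}

\begin{proof}
Let $P$ be the group generated by the elements
$z_q=\rho(q)q^{-1}\in\ker\rho$, $q\in\Q$. By Proposition~\ref{retract}, the
operators $z_q-\Id$ are strictly triangular, so only finitely many of their
products are nonzero. The ring $I$ that they generate (without $1$) is thus a
finite-dimensional $\mathbb F_p$-space, and $\Id+I$ is a finite $p$-group.
Hence so is its subgroup $P$.

Since $\rho(q)z_s\rho(q)^{-1}=z_{qs}z_q^{-1}$ for $q,s\in\Q$, the formula
\[
q\cdot u=\rho(q)\,u\,q^{-1}=\bigl(\rho(q)u\rho(q)^{-1}\bigr)z_q
\]
defines an action of $\Q$ on the set $P$. We need a fixed point.

Let $E$ be maximal among the subgroups of $\Q$ that have a fixed point. Its
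set of fixed points is
$Y=\{u\in P\mid uqu^{-1}=\rho(q)\text{ for all }q\in E\}$. This is a coset of
the centralizer of $E$ in $P$, so $|Y|$ is a power of $p$. As $\Q$ is abelian,
$\Q/E$ acts on $Y$. If $E\ne\Q$, take a subgroup $E'/E$ of prime order
$\ell$. Its orbits have size $1$ or $\ell$, and $\ell\ne p$ does not divide
$|Y|$. So $E'$ has a fixed point, contrary to maximality.
\end{proof}

\begin{proposition}\label{toral}
The group $\Q$ is conjugate in $\X$ to a subgroup of $\T$.
\end{proposition}

\begin{proof}
By Lemma~\ref{count}, we may assume that $\Q\subset\R$. It suffices to find
$\psi\in\R$ such that all $y_i=\psi(x_i)$ are common eigenvectors of $\Q$,
for then $\psi^{-1}\Q\psi\subset\T$. Since $\Q$ is abelian of order prime to
$p$, every $\Q$-invariant subspace has a basis of common eigenvectors. In
types $W$ and $S$, any such bases of the blocks will do.

In types $H$ and $K$, consider the alternating form
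$\langle x_i,x_j\rangle=J_{ij}$ on $\Span\{x_1,\dots,x_{2r}\}$. By
\eqref{sim}, each element of $\Q$ multiplies it by a scalar. The block
$V_{kl}$ with label $(k,l)$ is dual to $V_{lk}$ and orthogonal to every block
other than $V_{lk}$.

For $k>l$, choose a basis $\{y_i\}$ of common eigenvectors in $V_{kl}$, and
define $y_{j'}\in V_{lk}$ by $\langle y_i,y_{j'}\rangle=\sigma(i)\delta_{ij}$.
The vectors of this dual basis are again common eigenvectors. In a block
$V_{kk}$, nondegeneracy gives two common eigenvectors $y_i,y_{i'}$, $i\le r$,
with $\langle y_i,y_{i'}\rangle=1$. Their orthogonal complement in $V_{kk}$
is nondegenerate and $\Q$-invariant, so we can continue inside it. In type
$K$, put $y_m=x_m$.

Now $y_i$ lies in the block of $x_i$, and $\langle y_i,y_j\rangle=J_{ij}$ for
$i,j\le2r$. The matrix of $x_i\mapsto y_i$ is thus block diagonal and
satisfies \eqref{sim} with $c=1$, so it defines the required $\psi\in\R$.
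\end{proof}

\subsection{From finite subgroups to gradings}

It remains to choose a finite group of characters that detects the grading.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Sigma\subset G$ be the finite set of all products of at most
$N=\sum_ip^{n_i}$ elements of $\Supp L\cup(\Supp L)^{-1}$. The group $G$ is
the product of some $\mathbb Z^s$ and a finite group of order $e$ prime to
$p$. If $M$ is a sufficiently large multiple of $e$ prime to $p$, then
$G\to G/G^M$ is injective on $\Sigma$. The characters of $G/G^M$ therefore
form a finite subgroup $C\subset\widehat G$, of order prime to $p$, that
separates the elements of $\Sigma$.

By Theorem~\ref{aut} and Proposition~\ref{toral}, we may pass to an
isomorphic grading, which has the same support, and assume that
\[
\eta(\chi)=\Phi(\lambda(t(\chi)))|_L\qquad\text{for all }\chi\in C,
\]
where each $t(\chi)\in(F^\times)^m$ is admissible.

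Since $C$ separates the support, the common eigenspaces of $\eta(C)$ are the
nonzero components $L_g$. By \eqref{diag}, each $D_i$ is therefore
homogeneous. Call its degree $g_i^{-1}$; then $t_i(\chi)=\chi(g_i)$. The
tuple $(g_1,\dots,g_m)$ is admissible, because its images under all
$\chi\in C$ are admissible and both sides of each required relation lie in
$\Sigma$.

Let $W_g$ be the spaces attached to this tuple in
Definition~\ref{standard}. Every monomial satisfies $|a|+1\le N$, so
$W(m;\un)=\bigoplus_{g\in\Sigma}W_g$. By \eqref{diag},
$\Phi(\lambda(t(\chi)))$ multiplies $W_g$ by $\chi(g)$, and it does the same
to $L_g$. As $C$ separates $\Sigma$, it follows that $L_g\subset W_g$. Since
$L=\bigoplus_gL_g$, we conclude that $L_g=L\cap W_g$ for all $g\in G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
Yu.~Bahturin and M.~Kochetov,
\emph{Group gradings on restricted Cartan-type Lie algebras},
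Pacific J. Math. \textbf{253} (2011), no.~2; arXiv:1001.0191.

\bibitem{BFS}
J.-M.~Bois, R.~Farnsteiner and B.~Shu,
\emph{Weyl groups for non-classical restricted Lie algebras and the Chevalley
restriction theorem}, arXiv:1003.4358.

\bibitem{EK}
A.~Elduque and M.~Kochetov,
\emph{Gradings on Simple Lie Algebras},
Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.

\bibitem{I}
I.~M.~Isaacs,
\emph{Finite Group Theory},
Grad. Stud. Math. 92, Amer. Math. Soc., 2008.

\bibitem{M}
J.~McGraw,
\emph{Gradings by groups on graded Cartan type Lie algebras},
arXiv:1002.4893.

\bibitem{Mth}
J.~McGraw,
\emph{Group Gradings on Simple Lie Algebras of Cartan and Melikyan Type},
doctoral thesis, Memorial University of Newfoundland, 2010.

\bibitem{P}
V.~P.~Platonov,
\emph{The theory of algebraic linear groups and periodic groups},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{30} (1966), 573--620.

\bibitem{Sk}
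S.~M.~Skryabin,
\emph{The normal shapes of the symplectic and contact forms over algebras of
divided powers}, VINITI manuscript, 1986; English translation,
arXiv:1906.11496.

\bibitem{St}
H.~Strade,
\emph{Simple Lie Algebras over Fields of Positive Characteristic.
I. Structure Theory}, de Gruyter Exp. Math. 38, de Gruyter, 2004.

\bibitem{W}
R.~L.~Wilson,
\emph{Automorphisms of graded Lie algebras of Cartan type},
Comm. Algebra \textbf{3} (1975), 591--613.

\end{thebibliography}

\end{document}
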